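\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hZ}{\widehat{Z}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

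\title{Inner faithful representations of free products of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hopf image, inner linear Hopf algebra, free product, compact quantum group}
\subjclass[2020]{Primary 16T05, Secondary 46L67, 20E06}

\begin{document}

\begin{abstract}
Nisnevich's theorem on free products of linear groups is extended to countable discrete quantum groups, linearity being understood in the sense of Banica and Bichon. For arbitrary Hopf algebras the corresponding statement is false, and primitive elements are identified as an obstruction. The free product of two non-trivial inner linear complex Hopf algebras of countable dimension, each of which is compact, pointed or affine commutative, is shown to be inner linear precisely when neither factor has a non-zero primitive element. The free product of two finite dimensional Hopf algebras is always inner linear. Inner unitarity is characterised for free products of compact Hopf algebras amalgamated over a finite dimensional Hopf $*$-subalgebra.
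\end{abstract}

\maketitle

\section{Introduction}

Groups which can be realised by matrices are far better understood than general ones, so it matters which constructions preserve linearity. An early result of this kind is the theorem of Nisnevich from 1940, according to which the free product of two groups linear over $\CC$ is linear (\cite{Nis}, see also \cite{Weh,Sha}). Linearity has a natural meaning for quantum groups too. A representation of a Hopf algebra is \emph{inner faithful} if it does not factorise through a proper Hopf quotient, and a Hopf algebra is \emph{inner linear} if it has such a representation of finite dimension. These notions come from the study of subfactors (\cite{Ban}) and were developed by Banica and Bichon in \cite{BB}. A group algebra is inner linear exactly when the group is linear. Many quantum examples are now known (\cite{AB,BCF}), and for compact quantum groups a single inner faithful $*$-representation determines the Haar state (\cite{BFS}).

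Free products were considered already in \cite[Section 7]{BB}, but to our knowledge it has remained open whether Nisnevich's theorem holds for quantum groups. The closest results of which we are aware concern \emph{families} of maps. Exel and Loring showed in \cite{EL} that free products preserve residual finite dimensionality of $\mathrm{C}^*$-algebras, and Chirvasitu proved in \cite{Chi} that a free product of jointly inner faithful families of Hopf algebra morphisms is jointly inner faithful. Neither result bounds the dimension of the representations needed. The classical proof does not transfer directly either. It conjugates one factor by a matrix depending on a parameter, and observes that the leading coefficient of a reduced word is a product of non-zero numbers. For Hopf algebras these numbers become operators, which may have a kernel. Moreover one has to control not only the simple comodules, but also the extensions between them.

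We first show that the unrestricted statement fails: a single non-zero primitive element in one factor typically produces infinitely many independent ones in the free product. Our main result, Theorem \ref{main}, says that this is the only obstruction, provided that each factor has countably many simple comodules and carries a functional which we call a \emph{Laplacian}. Laplacians exist on all inner linear compact Hopf algebras, so the theorem solves the problem for all countable discrete quantum groups. It also covers pointed, finite dimensional and affine commutative Hopf algebras, with no cosemisimplicity assumed (Corollary \ref{sharp}). We do not know if the Laplacian can be dispensed with for arbitrary Hopf algebras. Afterwards we turn to $*$-representations, and determine in Theorem \ref{amalgam} when a free product of compact Hopf algebras, amalgamated over a finite dimensional Hopf $*$-subalgebra, is inner unitary.

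The material is arranged in the following way. Section 2 fixes the notation and gives a criterion for inner faithfulness. Section 3 discusses free products, the obstruction, and the computation of leading coefficients. Laplacians are introduced in Section 4 and used there to describe the cocycles of a free product. Section 5 contains the main theorem and Section 6 its unitary, amalgamated counterpart. Two questions are collected in Section 7.

\section{Inner faithfulness, fixed vectors and cocycles}

All Hopf algebras are complex and have bijective antipodes. All representations and comodules are finite dimensional, and comodules are right comodules. We use Sweedler's notation and write $*$ for the convolution in $H^*$. A comodule $V$ with a basis $(e_a)$ has a coaction $\rho(e_b)=\sum_ae_a\tens u_{ab}$ and a matrix $U^V=(u_{ab})\in\End(V)\tens H$. It is a left $H^*$-module, with $f\in H^*$ acting by $f_V=(\id\tens f)U^V$. If $y\in V\tens H$ and $f$ is any linear map defined on $H$, we abbreviate $(\id\tens f)y$ to $f(y)$.

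For a representation $\pi\colon H\to M_N(\CC)$ let $X_\pi\subset H^*$ be the span of its matrix coefficients and let $\cA_\pi$ be the unital subalgebra of $H^*$ generated by $X_\pi$. Thus $\cA_\pi$ is spanned by the coefficients of the representations
\[
\pi_0=\eps,\qquad\pi_n=\pi^{\tens n}\circ\Delta^{(n-1)},\qquad n\geq1.
\]
The union of all the spaces $X_\pi$ is a subalgebra $H^\circ$ of $H^*$.

\begin{definition}[\cite{BB}]
A representation $\pi$ of $H$ is \emph{inner faithful} if $\ker\pi$ contains no non-zero Hopf ideal. If such a representation exists, $H$ is \emph{inner linear}.
\end{definition}

The description of the largest Hopf ideal in $\ker\pi$ given in \cite{BB} involves powers of the antipode. For $*$-representations of compact quantum groups they are known to be superfluous (\cite{BFS}, \cite[Theorem 4.1]{SS}). We need the same fact without any $*$-structure.

\begin{proposition}\label{dense}
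The largest Hopf ideal contained in $\ker\pi$ is $J=\bigcap_{n\geq0}\ker\pi_n$. Hence $\pi$ is inner faithful if and only if $\cA_\pi$ separates the points of $H$.
\end{proposition}

\begin{proof}
The ideal $J$ contains every Hopf ideal lying in $\ker\pi$. It is a coideal, being the annihilator of a unital subalgebra of $H^*$. Let $C\subset H$ be a finite dimensional subcoalgebra. In the finite dimensional algebra $M_N(C^*)$ the element $\pi|_C$ has the inverse $\pi\circ S|_C$, which is therefore a polynomial in $\pi|_C$. So $f\circ S|_C\in\cA_\pi|_C$ for $f\in X_\pi$. The same then holds for all $f\in\cA_\pi$, as $f\mapsto f\circ S$ is anti-multiplicative. Thus $S(J\cap C)\subset J$, and consequently $S(J)\subset J$.
\end{proof}

\begin{definition}
A \emph{cocycle} for a comodule $V$ is an element $y=\sum_ae_a\tens y_a\in V\tens H$ such that
\begin{equation}\label{cocycle}
\Delta(y_a)=y_a\tens1+\sum_bu_{ab}\tens y_b.
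\end{equation}
The space of cocycles is denoted by $Z(V)$. It contains $\partial v=\rho(v)-v\tens1$ for each $v\in V$. The vector $v$ is \emph{coinvariant} if $\partial v=0$, and \emph{fixed} by a representation $\pi$ if $\pi(\partial v)=0$.
\end{definition}

The cocycles for the trivial comodule are the primitive elements of $H$. Condition \eqref{cocycle} is equivalent to
\begin{equation}\label{cocycle2}
(g*f)(y)=f(1)g(y)+g_Vf(y),\qquad f,g\in H^*.
\end{equation}
In particular $\eps(y)=0$ for every cocycle. The next criterion extends the one given for pointed Hopf algebras in \cite[Theorem 4.1]{BB}.

\begin{proposition}\label{criterion}
A representation $\pi$ of $H$ is inner faithful if and only if for every simple comodule $V$
\begin{enumerate}
\item\label{c1} the operators $f_V$, $f\in X_\pi$, generate the algebra $\End(V)$;
\item\label{c2} the map $y\mapsto\pi(y)$ is injective on $Z(V)$.
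\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be inner faithful. By Proposition \ref{dense} every functional agrees with an element of $\cA_\pi$ on the coefficients of $V$, so \eqref{c1} follows from Burnside's theorem. By \eqref{cocycle2} a cocycle annihilated by $X_\pi$ is annihilated by $\cA_\pi$, which gives \eqref{c2}.

Assume now \eqref{c1} and \eqref{c2}. We claim that a fixed vector $\xi$ in any comodule $M$ is coinvariant, and argue by induction on $\dim M$. Let $V\subset M$ be a simple subcomodule. The image of $\xi$ in $M/V$ is coinvariant, so $\partial\xi$ belongs to $Z(V)$, and it vanishes by \eqref{c2}.

Apply the claim to $\Hom(M,M')$ with the coaction $T\mapsto U^{M'}(T\tens1)(U^M)^{-1}$. It shows that every $\cA_\pi$-linear map between comodules is colinear. By \eqref{c1} and the Jordan--H\"older theorem, a simple $\cA_\pi$-submodule of a comodule is the image of a simple comodule under an $\cA_\pi$-linear map, hence a subcomodule. By induction all $\cA_\pi$-submodules are subcomodules. This applies to $J\cap C\subset C$, with $J$ and $C$ as in the previous proof. For $x\in J\cap C$ we obtain $\Delta(x)\in J\tens H$, so that $x=(\eps\tens\id)\Delta(x)=0$.
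\end{proof}

\section{Free products and primitive elements}

In Sections 3--5 we fix Hopf algebras $H_1,H_2$ and denote their free product by $F$. A \emph{type} of length $m$ is a sequence $\bi=(i_1,\dotsc,i_m)$ in $\{1,2\}$ whose consecutive terms are different. Writing $H_i^+$ for the kernel of the counit, multiplication gives the usual decomposition
\begin{equation}\label{decomp}
F=\CC1\oplus\bigoplus_{m\geq1}\,\bigoplus_{\bi}H_{i_1}^+\tens\dotsm\tens H_{i_m}^+.
\end{equation}
Let $F_m$ be the span of products of at most $m$ elements of $H_1\cup H_2$, with $F_0=\CC1$ and $F_{-1}=0$. Each $F_m$ is a subcoalgebra preserved by $S$ and $S^{-1}$.

A \emph{word} of type $\bi$ is an $F$-comodule $W=V_1\tens\dotsm\tens V_m$, where $V_j$ is a non-trivial simple $H_{i_j}$-comodule. Every non-trivial simple $F$-comodule is a composition factor of a word. Indeed, as $H_1$ and $H_2$ generate $F$, it is a composition factor of a tensor product of comodules over these algebras. One then repeatedly merges neighbours coming from the same algebra, passes to composition factors and deletes the trivial ones.

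We begin with the obstruction.

\begin{proposition}\label{obstruction}
Suppose that $H_1$ has a non-zero primitive element $x$, that $H_2\neq\CC$, and that every simple $H_2$-comodule is isomorphic to its double dual. Then $F$ is not inner linear.
\end{proposition}

\begin{proof}
We first find a non-scalar $h\in H_2$ with
\begin{equation}\label{adinv}
h_{(1)}S(h_{(3)})\tens h_{(2)}=1\tens h.
\end{equation}
If all simple $H_2$-comodules are trivial, then $H_2$ has a non-zero primitive element, and it satisfies \eqref{adinv}. Otherwise let $u$ be the matrix of a non-trivial simple comodule, and choose an invertible scalar matrix $Q$ with $S^2(u)Q=Qu$. Since $\sum_bS^2(u_{be})S(u_{db})=\delta_{de}1$, we have $\sum_{a,b}Q_{ba}u_{ac}S(u_{db})=Q_{dc}1$. Thus $h=\sum_{a,b}Q_{ba}u_{ab}$ satisfies \eqref{adinv}.

Subtracting a scalar we may assume that $h\in H_2^+$. The element $y=h_{(1)}xS(h_{(2)})$ is primitive, because
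\[
\Delta(y)=y\tens1+h_{(1)}S(h_{(4)})\tens h_{(2)}xS(h_{(3)})=y\tens1+1\tens y.
\]
Hence so are the iterated commutators $z_n=\sum_k(-1)^k\binom nkx^{n-k}yx^k$. As
\[
h_{(1)}\tens S(h_{(2)})\in h\tens1+1\tens S(h)+H_2^+\tens H_2^+,
\]
the component of $z_n$ in the summand $H_1^+\tens H_2^+$ of \eqref{decomp} is $x^{n+1}\tens S(h)$. In characteristic zero the powers of $x$ are linearly independent, and therefore so are the $z_n$. Thus no representation of $F$ satisfies Proposition \ref{criterion}\eqref{c2} for the trivial comodule.
\end{proof}

The positive results rest on the following matrix form of the leading coefficient computation used for groups (cf.~\cite{Nis,Sha}).

\begin{proposition}\label{leading}
Let $\sigma_1,\sigma_2$ be representations of $H_1,H_2$ on a space $K$, and let $a\colon\CC^r\to K$ and $b\colon K\to\CC^r$ be linear maps with $ba=0$. Put $\Theta_i=b\sigma_i(\cdot)a$ and $g_t=1+t\,ab$ for $t\in\CC$. Let $\pi^t$ be the representation of $F$ equal to $\sigma_1$ on $H_1$ and to $g_t\sigma_2(\cdot)g_t^{-1}$ on $H_2$. Then for each type $\bi$ of length $m\geq1$ and all $x_j\in H_{i_j}$ the function $t\mapsto b\pi^t(x_1\dotsm x_m)a$ is a polynomial of degree at most $m-1$. Its coefficient at $t^{m-1}$ is
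\[
\pm\Theta_{i_1}(x_1)\dotsm\Theta_{i_m}(x_m),
\]
with a sign depending only on $\bi$.
\end{proposition}

\begin{proof}
We have $g_t^{-1}=1-t\,ab$, $bg_t^{\pm1}=b$ and $g_t^{\pm1}a=a$. So the function in question is
\[
b\,\sigma_{i_1}(x_1)(1\pm t\,ab)\,\sigma_{i_2}(x_2)(1\mp t\,ab)\dotsm\sigma_{i_m}(x_m)\,a,
\]
with $m-1$ factors depending on $t$.
\end{proof}

\section{Laplacians and cocycles of a free product}

Proposition \ref{leading} produces tensor products of functionals vanishing at $1$. To exploit them we need one such functional which loses no information on non-trivial simple comodules.

\begin{definition}
A \emph{Laplacian} on a Hopf algebra $H$ is a functional $\beta\in H^\circ$ such that $\beta(1)=0$ and $\beta_V$ is invertible for every non-trivial simple comodule $V$.
\end{definition}

A Hopf algebra is called \emph{compact} if it is the algebra $\Pol(\GG)$ of a compact quantum group $\GG$, that is, the group algebra of a discrete quantum group. We refer to \cite{NT} for the basic theory.

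\begin{proposition}\label{exist}
An inner linear Hopf algebra $H$ has a Laplacian in each of the following cases:
\begin{enumerate}
\item\label{e1} $H$ is compact;
\item\label{e2} $H$ has countably many simple comodules and their dimensions are bounded;
\item\label{e3} $H$ is commutative and finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be an inner faithful representation of $H$.

Ad \eqref{e1}. For $f\in H^\circ$ put $f^\sharp(x)=\overline{f(S(x)^*)}$. Then $f^\sharp\in H^\circ$, and $(f^\sharp)_V=(f_V)^*$ for every unitary comodule $V$. Let
\[
\beta=\sum_f\bigl(f-f(1)\eps\bigr)^\sharp*\bigl(f-f(1)\eps\bigr),
\]
where $f$ runs through a basis of $X_\pi$. Then $\ker\beta_V$ is the space of vectors fixed by $\pi$. For $V$ simple and non-trivial it is zero, by Proposition \ref{criterion}\eqref{c2}.

Ad \eqref{e2}. Let $d$ bound the dimensions. Let $Y$ be the finite dimensional space of those linear combinations of products of at most $d^2$ elements of $X_\pi$ (the empty product included) which vanish at $1$. If $V$ is simple and non-trivial, then $\cA_\pi$ maps onto $\End(V)\oplus\CC$ under $f\mapsto(f_V,f(1))$. This algebra has dimension at most $d^2+1$, so it is spanned already by the products just described. Hence $\beta\mapsto\det\beta_V$ is a non-zero polynomial on $Y$. Countably many such polynomials have a common non-zero.

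Ad \eqref{e3}. Here $H=\mathcal{O}(G)$ for an affine algebraic group $G$. The simple comodules come from the quotient of $G$ by its unipotent radical. A maximal compact subgroup of this quotient is Zariski dense and has finitely many topological generators. Lift them to $g_1,\dotsc,g_l\in G$ and set
\[
\beta(x)=\sum_k\bigl(2x(e)-x(g_k)-x(g_k^{-1})\bigr).
\]
For an invariant scalar product on a simple comodule $V$ we get $\beta_V=\sum_k(1-g_k)^*(1-g_k)$, and the kernel of this operator consists of $G$-invariant vectors.
\end{proof}

Write $\fm(H)$ for the ideal of functionals vanishing at $1$, and $L_f=(f\tens\id)\circ\Delta$. For a cocycle $y\in Z(V)$ we have
\begin{equation}\label{Lf}
L_f(y)=f(y)\tens1+(f_V\tens1)y.
\end{equation}

\begin{proposition}\label{one}
Let $\beta$ be a Laplacian on $H$ and $V$ a non-trivial simple comodule. Put
\[
Z_0(V)=\{z\in Z(V):\beta(z)=0\},\qquad\hZ(V)=\rho(V)+Z_0(V).
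\]
\begin{enumerate}
\item\label{o1} The sum is direct and $\hZ(V)\cap(V\tens1)=0$.
\item\label{o2} If $z\in V\tens H$ satisfies $(g*f)(z)=g_Vf(z)$ for all $f,g\in\fm(H)$, then $z\in\hZ(V)+V\tens1$.
\item\label{o3} For $z\in\hZ(V)$ we have $L_\beta(z)=(\beta_V\tens1)z$.
\item\label{o4} If $\nu\in\fm(H)$ and $\nu_V=0$, then $L_\nu(z)=\nu(z)\tens1$ for $z\in\hZ(V)$. Such functionals $\nu$ annihilate $\rho(V)$ and separate the points of $Z_0(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad \eqref{o1}. Let $\rho(v)+z\in V\tens1$ with $z\in Z_0(V)$. Applying $\beta$ we get $v=0$, and then applying $\eps$ we get $z=0$.

Ad \eqref{o2}. We may assume that $\eps(z)=0$. Then \eqref{cocycle2} holds for all $f,g\in H^*=\CC\eps\oplus\fm(H)$, so $z$ is a cocycle. For $v=\beta_V^{-1}\beta(z)$ we have $z-\partial v\in Z_0(V)$.

Ad \eqref{o3} and \eqref{o4}. Apart from the separation property, everything follows from \eqref{Lf} and the formula $L_f(\rho(v))=(f_V\tens1)\rho(v)$. Given $f\in\fm(H)$, choose $g\in H^*$ with $g_V=f_V\beta_V^{-1}$ and put $\nu=f-g*\beta$. Then $\nu\in\fm(H)$ and $\nu_V=0$, while $\nu(z)=f(z)$ for $z\in Z_0(V)$ by \eqref{cocycle2}. It remains to note that $\fm(H)$ separates cocycles.
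\end{proof}

We return to the free product. Given a type $\bi$ of length $m$ and $f_j\in\fm(H_{i_j})$, let $[f_1|\dotsb|f_m]$ be the functional on $F_m$ which equals $f_1\tens\dotsm\tens f_m$ on the summand of type $\bi$ in \eqref{decomp} and vanishes on the other summands. We call it a \emph{product functional} of type $\bi$. It sends $x_1\dotsm x_m$ to $\prod_jf_j(x_j)$ for all $x_j\in H_{i_j}$, and
\[
[g_1|\dotsb|g_m]*[f_1|\dotsb|f_m]=[g_1*f_1|\dotsb|g_m*f_m].
\]
For a word $W=V_1\tens\dotsm\tens V_m$ of type $\bi$ we denote by $\mu\colon\bigotimes_j(V_j\tens H_{i_j})\to W\tens F$ the map which multiplies the second legs.

The number of coefficients of a representation is finite, whereas the number of letters in a word is unbounded. What makes the proof of the main theorem possible is that only the middle letter can carry a non-trivial extension.

\begin{theorem}\label{middle}
Suppose that $H_1,H_2$ have Laplacians $\beta_1,\beta_2$ and no non-zero primitive elements. Then $F$ has no non-zero primitive elements. Moreover, for each word $W=V_1\tens\dotsm\tens V_m$:
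\begin{enumerate}
\item\label{m1} for $y\in Z(W)$ there is a unique $\tilde y\in\hZ(V_1)\tens\dotsm\tens\hZ(V_m)$ with $y-\mu(\tilde y)\in W\tens F_{m-1}$, and the map $y\mapsto\tilde y$ is injective;
\item\label{m2} for $j\neq(m+1)/2$ the $j$-th factor $\hZ(V_j)$ in \eqref{m1} can be replaced by $\rho(V_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bi$ be the type of $W$. Put $\phi_0=[\beta_{i_1}|\dotsb|\beta_{i_m}]$, and note that $(\phi_0)_W=\bigotimes_j(\beta_{i_j})_{V_j}$ is invertible.

If $x\in H_i$ is annihilated by all products $f'*f''$ with $f',f''\in\fm(H_i)$, then $x-\eps(x)1$ is primitive, hence zero. Therefore on any finite dimensional subspace of $H_i$ each element of $\fm(H_i)$ agrees with a sum of such products. We will use this twice.

Ad \eqref{m1}. For the moment we allow $m=0$, that is $W=\CC$. Let $0\neq y\in Z(W)$ and let $n$ be minimal with $y\in W\tens F_n$. Then $n\geq1$, as $\eps(y)=0$. Let $\bk$ be any type of length $n$ in which $y$ has a non-zero component. There are product functionals $\phi',\phi''$ of type $\bk$ with $v=(\phi'*\phi'')(y)\neq0$. Applying $\phi'*\phi''$ to the second leg of \eqref{cocycle} gives $\rho(v)\in W\tens F_n$. If $m>n$, this implies $(\phi_0)_Wv=0$, which is impossible. So $m\leq n$, and \eqref{cocycle2} gives $v=\phi'_W\phi''(y)$. Thus $\phi'_W\neq0$, which forces $n=m$ and $\bk=\bi$.

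This shows that $F$ has no non-zero primitive elements. For $m\geq1$ it shows that every $y\in Z(W)$ lies in $W\tens F_m$, has no component in the other type of length $m$, and is determined by its component of type $\bi$.

Next, for $f_k\in\fm(H_{i_k})$ and $g\in\fm(H_{i_j})$ we have
\begin{equation}\label{sitewise}
[f_1|\dotsb|g*f_j|\dotsb|f_m](y)=(1\tens\dotsm\tens g_{V_j}\tens\dotsm\tens1)\,[f_1|\dotsb|f_m](y).
\end{equation}
Indeed, both sides depend only on the restrictions of the $f_k$ to certain finite dimensional subcoalgebras, so we may assume that $f_k=f_k'*f_k''$ for all $k$. By \eqref{cocycle2} both sides are then equal to
\[
[f_1'|\dotsb|g*f_j'|\dotsb|f_m']_W\,[f_1''|\dotsb|f_m''](y).
\]
View the component of $y$ of type $\bi$ as an element of $\bigotimes_j(V_j\tens H_{i_j}/\CC1)$. By \eqref{sitewise} and Proposition \ref{one}\eqref{o2}, its contractions in all factors except the $j$-th lie in the image of $\hZ(V_j)$. This holds for each $j$, so $\tilde y$ exists. It is unique by Proposition \ref{one}\eqref{o1}.

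Ad \eqref{m2}. Decompose each factor as $\rho(V_j)\oplus Z_0(V_j)$, and call $j$ \emph{active} if $\tilde y$ has a non-zero component with $Z_0(V_j)$ in the $j$-th place. For an active $j$ choose $\nu$ as in Proposition \ref{one}\eqref{o4} so that applying $\nu$ in the $j$-th factor of $\tilde y$ gives a non-zero element
\[
\tilde y_\nu\in\hZ(V_1)\tens\dotsm\tens(V_j\tens1)\tens\dotsm\tens\hZ(V_m).
\]
Let $\phi$ be obtained from $\phi_0$ by replacing its $j$-th entry with $\nu$. Then $\phi_W=0$, so $L_\phi(y)\in W\tens1$ by \eqref{Lf}. On the other hand $L_\phi$ vanishes on $F_{m-1}$ and acts letter by letter on products of type $\bi$. By Proposition \ref{one}, $L_\phi(y)$ is therefore obtained from $\mu(\tilde y_\nu)$ by applying an invertible operator on $W$. Hence
\begin{equation}\label{scalar}
\mu(\tilde y_\nu)\in W\tens1.
\end{equation}

Suppose that $j$ is the first active index, and let $u$ be the matrix of $V_1\tens\dotsm\tens V_{j-1}$. Then the entries of $\mu(\tilde y_\nu)$ have the form $\sum_bu_{ab}z_{bc}$, where $c$ labels a basis of $V_j\tens\dotsm\tens V_m$ and the elements $z_{bc}\in F_{m-j}$ come from the last $m-j$ factors. By Proposition \ref{one}\eqref{o1} and \eqref{decomp}, not all $z_{bc}$ belong to $F_{m-j-1}$. But multiplying \eqref{scalar} on the left by the matrix $u^{-1}=S(u)$ shows that they all belong to $F_{j-1}$. Thus $m-j\leq j-1$.

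Suppose that $j$ is the last active index, and let $u$ be the matrix of $V_{j+1}\tens\dotsm\tens V_m$. Now the entries have the form $\sum_bz_{cb}u_{ab}$, with $z_{cb}\in F_{j-1}$ not all in $F_{j-2}$. Using \eqref{scalar} and $\sum_au_{ab}S^{-1}(u_{da})=\delta_{bd}1$ we find that $z_{cb}\in F_{m-j}$. Thus $j-1\leq m-j$.

Consequently an active index can only be equal to $(m+1)/2$.
\end{proof}

\section{Inner linear free products}

We can now prove the analogue of Nisnevich's theorem.

\begin{theorem}\label{main}
Let $H_1$ and $H_2$ be inner linear Hopf algebras, each having countably many simple comodules and a Laplacian. If neither has a non-zero primitive element, then $H_1*H_2$ is inner linear.
\end{theorem}

\begin{proof}
Let $\beta_i$ be a Laplacian on $H_i$ and let $X_i$ be the coefficient space of an inner faithful representation of $H_i$. Define $\Theta_i\colon H_i\to M_r(\CC)$ as the direct sum of the blocks
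\[
\begin{bmatrix}s\beta_i&\beta_i*f_i\\0&\beta_i\end{bmatrix},
\]
indexed by $s\in\{1,2\}$ and by the elements $f=(f_1,f_2)$ of a basis of $X_1\oplus X_2$. The entries of $\Theta_i$ lie in $H_i^\circ$ and vanish at $1$. So $\Theta_i=b_i\tau_i(\cdot)a_i$ for a representation $\tau_i$ on a space $K_i$ and linear maps $a_i,b_i$ with $b_ia_i=0$. On $K=K_1\oplus K_2$ let $\sigma_i$ act by $\tau_i$ on $K_i$ and by the counit on the other summand. With $a=(a_1,a_2)$ and $b=b_1+b_2$ we have $ba=0$ and $\Theta_i=b\sigma_i(\cdot)a$. We will show that the representation $\pi^t$ of Proposition \ref{leading} is inner faithful for all but countably many $t$.

Fix a word $W=V_1\tens\dotsm\tens V_m$ of type $\bi$. Among the entries of the product of the $\Theta_{i_j}$ we find the functionals
\[
\phi_0=[\beta_{i_1}|\dotsb|\beta_{i_m}],\qquad
\phi_{s,f}=\sum_{j=1}^ms^{j-1}[\beta_{i_1}|\dotsb|\beta_{i_j}*f_{i_j}|\dotsb|\beta_{i_m}].
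\]
Call this finite family $\Phi$, and write $B$ for the invertible operator $(\phi_0)_W$.

We first show that the operators $\phi_W$, $\phi\in\Phi$, generate $\End(W)$. The argument is the one familiar from evaluation modules of loop algebras (cf.~\cite{Cha}). Let $\bigoplus_j\mathfrak{gl}(V_j)$ act on $W$ in the usual way, and let $T$ multiply its $j$-th summand by $2^{j-1}$. For $f\in X_1\oplus X_2$ put $\xi_f=\bigl((f_{i_j})_{V_j}\bigr)_j$. Then $B^{-1}(\phi_{1,f})_W$ and $B^{-1}(\phi_{2,f})_W$ are the actions of $\xi_f$ and $T\xi_f$. As $B^{-1}$ is a polynomial in $B$, it suffices to show that the Lie algebra $\fl$ generated by all $\xi_f$ and $T\xi_f$ acts irreducibly on $W$.

Let $\fg$ be generated by the $\xi_f$ alone. Each $V_j$ is a simple $\fg$-module by Proposition \ref{criterion}\eqref{c1}. Having a faithful semisimple module, $\fg$ is the direct sum of its centre and a semisimple Lie algebra $\fs$ (\cite[\S6, no.~4]{Bou}). The centre acts on each $V_j$ by scalars, so $V_j$ is a simple $\fs$-module. The set $\{\xi\in\fg:T\xi\in\fl\}$ is an ideal of $\fg$ containing the generators, so $T\fg\subset\fl$. Since $[\fs,\fs]=\fs$, we get $T^n\fs\subset\fl$ for all $n\geq0$. The projection onto the $j$-th summand is a polynomial in $T$, so $\fl$ contains the image of $\fs$ in each $\mathfrak{gl}(V_j)$ separately. Irreducibility follows.

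Next we show that $\Phi$ separates the points of $Z(W)$. Suppose that $\phi(y)=0$ for all $\phi\in\Phi$, and let $\tilde y$ be as in Theorem \ref{middle}. Identify $\rho(V_j)$ with $V_j$. Then $\phi_0(y)$ is $B$ applied to the component of $\tilde y$ in $\bigotimes_j\rho(V_j)$, so this component vanishes. If $m$ is even, this means that $\tilde y=0$. If $m=2k-1$, it means that
\[
\tilde y\in V_1\tens\dotsm\tens Z_0(V_k)\tens\dotsm\tens V_m.
\]
Only the $k$-th term of $\phi_{1,f}$ can be non-zero on such an element, and by \eqref{cocycle2}
\[
0=\phi_{1,f}(y)=B\,(\id\tens\dotsm\tens f_{i_k}\tens\dotsm\tens\id)(\tilde y).
\]
The space $X_{i_k}$ separates $Z(V_k)$ by Proposition \ref{criterion}\eqref{c2}, so again $\tilde y=0$. In both cases $y=0$. In particular $Z(W)$ is finite dimensional.

By Proposition \ref{leading}, for each $\phi\in\Phi$ there are coefficients $\phi^t\in X_{\pi^t}$ with the following property. Whenever $x$ is a sum of products of type $\bi$ and an element of $F_{m-1}$, the function $t^{1-m}\phi^t(x)$ is a polynomial in $1/t$ with constant term $\phi(x)$. This applies to the entries of $U^W$ and, by Theorem \ref{middle}, to the entries of all cocycles for $W$. Each of the two properties of $\Phi$ just proved is witnessed by a non-zero minor. Hence both hold for the family $(\phi^t)_{\phi\in\Phi}$ for all but finitely many $t$.

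In particular all words are simple, so the simple $F$-comodules are the words and the trivial comodule. The latter has no non-zero cocycles by Theorem \ref{middle}. There are countably many words, so for all but countably many $t$ the representation $\pi^t$ satisfies the conditions of Proposition \ref{criterion}.
\end{proof}

\begin{corollary}\label{sharp}
Let $H_1,H_2\neq\CC$ be inner linear Hopf algebras of countable dimension.
\begin{enumerate}
\item\label{s1} If each of them is compact or finite dimensional, then $H_1*H_2$ is inner linear.
\item\label{s2} If each of them is compact, pointed, or commutative and finitely generated, then $H_1*H_2$ is inner linear if and only if neither has a non-zero primitive element.
\end{enumerate}
\end{corollary}

\begin{proof}
Laplacians exist in all cases by Proposition \ref{exist}. Compact and finite dimensional Hopf algebras have no non-zero primitive elements, so Theorem \ref{main} gives \eqref{s1} and the sufficiency in \eqref{s2}. Over the algebras listed in \eqref{s2} every simple comodule is isomorphic to its double dual, so the necessity follows from Proposition \ref{obstruction}.
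\end{proof}

\begin{remark}
\noindent\begin{enumerate}
\item For group algebras we recover Nisnevich's theorem for countable subgroups of $GL_n(\CC)$.
\item For non-trivial affine algebraic groups $G_1,G_2$ the algebras $\mathcal{O}(G_i)$ are inner linear (\cite[Section 5]{BB}). Their free product is inner linear exactly when neither group maps onto the additive group $\CC$.
\item If $q$ is not a root of unity, $U_q(\mathfrak{sl}_2)$ is inner linear and has no non-zero primitive elements (\cite[Section 4]{BB}). Thus $U_q(\mathfrak{sl}_2)*U_q(\mathfrak{sl}_2)$ is inner linear, although $U(\mathfrak{sl}_2)*U(\mathfrak{sl}_2)$ is not.
\end{enumerate}
\end{remark}

\section{Inner unitarity and amalgamation over finite quantum groups}

In this section all Hopf algebras are compact and all comodules are taken unitary. Following \cite{AB}, we call $H$ \emph{inner unitary} if it has an inner faithful $*$-representation on a finite dimensional Hilbert space. For a $*$-representation the ideal $J$ of Proposition \ref{dense} is self-adjoint, so it does not matter here whether one uses Hopf ideals or Hopf $*$-ideals.

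If $\omega$ is the state given by a unit vector $\Omega$ in a $*$-representation $\pi$, then the equality case of the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\omega_Vv=v\quad\Longrightarrow\quad\bigl((\id\tens\pi)U^V\bigr)(v\tens\Omega)=v\tens\Omega.
\end{equation}
The next fact is essentially contained in \cite{BFS}. We include the short proof.

\begin{proposition}\label{haar}
A $*$-representation $\pi$ of $H$ is inner faithful if and only if it fixes no non-zero vector in any non-trivial simple comodule. If so, the Haar state $h$ of $H$ is a trace.
\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{criterion}\eqref{c2}. Conversely, let $\omega=\tr\circ\pi$, with $\tr$ the normalised trace. This is a vector state of a multiple of $\pi$, and \eqref{CS} shows that every vector with $\omega_Vv=v$ is fixed by $\pi$. So for non-trivial simple $V$ the Ces\`aro means of the powers of the contraction $\omega_V$ tend to zero. In other words $\frac1N\sum_{n=1}^N\omega^{*n}\to h$ pointwise. Hence $h$ is a trace, and $h(x^*x)=0$ for $x\in\bigcap_n\ker\pi_n$. As $h$ is faithful on $H$, Proposition \ref{dense} applies.
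\end{proof}

Consequently the antipode of an inner unitary Hopf algebra commutes with the involution (\cite[Section 1.7]{NT}), and the dual $x\mapsto\pi(S(x))^\top$ of a $*$-representation is again a $*$-representation.

Let $D\subset H$ be a finite dimensional Hopf $*$-subalgebra. It is a $\mathrm{C}^*$-algebra, and the support $p$ of its counit acts in each $*$-representation $M$ as the projection onto
\[
M^D=\{\xi\in M:d\xi=\eps(d)\xi\ \text{ for all }d\in D\}.
\]
We need a Laplacian relative to $D$, and for that we have to detect $D$ by its invariant vectors in one representation. The proof uses the principle, known from finite depth subfactors, that finitely many intertwiners generate all the others.

\begin{proposition}\label{detect}
Let $A$ be an inner faithful $*$-representation of $H$. Choose $l$ such that $D$ acts faithfully on $R=\bigoplus_{n=0}^lA^{\tens n}$, and put $M=R\tens A\tens R^*$. Let $V$ be a simple $H$-comodule which is not a $D$-comodule. If $v\in V$ satisfies $U^V(v\tens\xi)=v\tens\xi$ for all $\xi\in M^D$, then $v=0$.
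\end{proposition}

\begin{proof}
Note that $l$ exists by Proposition \ref{dense}. Write $\rho(v)=\sum_ae_a\tens x_a$. Call a vector $\xi$ in a representation of $H$ \emph{good} if $x_a\xi=\eps(x_a)\xi$ for all $a$. Good vectors form a subspace and are preserved by $H$-linear maps. As $\Delta(x_a)=\sum_cu_{ac}\tens x_c$, the tensor product of two good vectors is good.

Put $M_n=R\tens A^{\tens n}\tens R^*=\Hom(R,R\tens A^{\tens n})$, so that $M_n^D$ is the space of $D$-linear maps. The evaluation $R^*\tens R\to\CC$ gives an $H$-linear map
\[
M_n\tens M_1\longrightarrow M_{n+1},\qquad T\tens T'\longmapsto(T\tens\id_A)T'.
\]
It sends $M_n^D\tens M_1^D$ onto $M_{n+1}^D$. Indeed, $R$ contains every simple $D$-module, so the identity of $R\tens A^{\tens n}$ is a sum $\sum_kT_kP_k$ of $D$-linear maps factorising through $R$. Any $Q\in M_{n+1}^D$ then equals $\sum_k(T_k\tens\id_A)\bigl((P_k\tens\id_A)Q\bigr)$.

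By induction all vectors in $M_n^D$ are good. Since $R$ contains the trivial representation, $A^{\tens n}$ is a direct summand of $M_n$, so all vectors in $(A^{\tens n})^D$ are good. Thus $(x_a-\eps(x_a)1)p$ acts as zero on every $A^{\tens n}$, $n\geq0$, and Proposition \ref{dense} gives $x_ap=\eps(x_a)p$. By the orthogonality relations $h(x_ap)=0$, whereas $h(p)>0$. Hence $\eps(x_a)=0$ for all $a$, that is, $v=0$.
\end{proof}

If $D$ is a common Hopf $*$-subalgebra of $H_1$ and $H_2$, the amalgamated free product $H_1*_DH_2$ is a compact Hopf algebra (\cite{Wan}). It contains $H_1$ and $H_2$, as $D$ is a $D$-bimodule direct summand of each.

\begin{theorem}\label{amalgam}
Let $H_1,H_2$ be compact Hopf algebras of countable dimension with a common finite dimensional Hopf $*$-subalgebra $D$. The following are equivalent:
\begin{enumerate}
\item\label{a1} $H_1*_DH_2$ is inner unitary;
\item\label{a2} $H_1$ and $H_2$ have inner faithful $*$-representations whose restrictions to $D$ are equivalent.
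\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{dense} inner faithfulness passes to Hopf subalgebras, so \eqref{a1} implies \eqref{a2}.

Assume \eqref{a2}. We may suppose that both representations act on one Hilbert space $A$ and agree on $D$. The space $M$ of Proposition \ref{detect} then carries $*$-representations of $H_1$ and $H_2$ which agree on $D$. Let $\xi_1,\dotsc,\xi_r$ be an orthonormal basis of the non-zero space $M^D$. Put
\[
K=(M\tens\CC^r)\oplus\CC\Omega_0,\qquad\Omega=r^{-1/2}\sum_k\xi_k\tens e_k,
\]
where $\Omega_0$ is a unit vector. Let $\sigma_i$ be the $*$-representation of $H_i$ on $K$ which acts on the leg $M$ of the first summand, and by the counit on $\Omega_0$. Let $a=\Omega_0+\Omega$, and let $b$ be the scalar product with $\Omega_0-\Omega$. Then $ba=0$ and
\[
\beta_i:=b\sigma_i(\cdot)a=\eps-\omega_i,
\]
where $\omega_i$ is the state given by $\Omega$. By \eqref{CS} and Proposition \ref{detect}, $(\beta_i)_V$ is invertible for each simple $H_i$-comodule $V$ which is not a $D$-comodule.

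Let $g\in GL_2(\CC)$ act on the plane spanned by $\Omega_0$ and $\Omega$, and trivially on its orthogonal complement. On this plane $D$ acts by the counit, so $g$ commutes with $D$. Hence $\sigma_1$ and $g\sigma_2(\cdot)g^{-1}$ define a representation $\pi^g$ of $H_1*_DH_2$. It is a $*$-representation when $g\in U(2)$.

Consider $W=V_1\tens\dotsm\tens V_m$, where $m\geq1$, $\bi$ is a type, and each $V_j$ is a simple $H_{i_j}$-comodule which is not a $D$-comodule. Define a regular function on $GL_2(\CC)$ by
\[
\delta_W(g)=\det\bigl(b\pi^g(\cdot)a\bigr)_W.
\]
The matrices $g_t=1+t\,ab$ belong to our copy of $GL_2(\CC)$. By Proposition \ref{leading}, as $t\to\infty$ the operator $t^{1-m}(b\pi^{g_t}(\cdot)a)_W$ tends to the invertible operator $\pm\bigotimes_j(\beta_{i_j})_{V_j}$. So $\delta_W\neq0$. Since $U(2)$ is connected and Zariski dense in $GL_2(\CC)$, the zeros of $\delta_W$ in $U(2)$ form a null set. There are countably many $W$, so we can choose $g\in U(2)$ with $\delta_W(g)\neq0$ for all of them. As $ba=0$, a vector of $W$ fixed by $\pi^g$ lies in the kernel of $(b\pi^g(\cdot)a)_W$, and is therefore zero.

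Every simple comodule over $H_1*_DH_2$ is either a $D$-comodule or is contained in one of the $W$. This follows by the reduction described in Section 3, a factor which is a $D$-comodule being merged with a neighbour. A non-trivial simple $D$-comodule has no non-zero fixed vectors either, because $\pi^g|_D$ contains $A$. By Proposition \ref{haar} the representation $\pi^g$ is inner faithful.
\end{proof}

\begin{corollary}
Let $H,H_1,H_2$ be inner unitary compact Hopf algebras of countable dimension.
\begin{enumerate}
\item If $H_1$ and $H_2$ have inner faithful $*$-representations of dimension at most $n$, then $H_1*H_2$ has one of dimension $n^2+1$.
\item The double $H*_DH$ is inner unitary for every finite dimensional Hopf $*$-subalgebra $D\subset H$.
\item If $H_1$ and $H_2$ are finite dimensional, then $H_1*_DH_2$ is inner unitary for every common Hopf $*$-subalgebra $D$.
\end{enumerate}
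\end{corollary}

\begin{proof}
For (1), add copies of the counit to make both dimensions equal to $n$. In the proof above we can then take $R=\CC$, $M=A$ and $r=n$. For (2), use the same representation twice. For (3), the left regular representation of $H_i$ is faithful and is free over $D$ by the Nichols--Zoeller theorem \cite{NZ}. So suitable multiples of the two regular representations are equivalent on $D$.
\end{proof}

\section{Two questions}

We close by recording what the arguments above leave open. The proof of Theorem \ref{main} uses the Laplacians throughout. Proposition \ref{exist} obtains them either from positivity or from a bound on the dimensions of simple comodules, and a general inner linear Hopf algebra offers neither.

\begin{question}
Does Theorem \ref{main} remain true without the assumption that $H_1$ and $H_2$ have Laplacians?
\end{question}

The second question concerns the matching condition in Theorem \ref{amalgam}. We verified it for trivial $D$, for doubles and for finite quantum groups, but we do not know whether it can fail.

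\begin{question}
Are there inner unitary compact Hopf algebras $H_1,H_2$ of countable dimension, with a common finite dimensional Hopf $*$-subalgebra $D$, such that $H_1*_DH_2$ is not inner unitary?
\end{question}

\begin{thebibliography}{BCF}

\bibitem[AB]{AB} N.~Andruskiewitsch and J.~Bichon, Examples of inner linear Hopf algebras, \emph{Rev. Un. Mat. Argentina} \textbf{51} (2010), 7--18.

\bibitem[Ban]{Ban} T.~Banica, Hopf algebras and subfactors associated to vertex models, \emph{J. Funct. Anal.} \textbf{159} (1998), 243--266.

\bibitem[BB]{BB} T.~Banica and J.~Bichon, Hopf images and inner faithful representations, \emph{Glasg. Math. J.} \textbf{52} (2010), 677--703.

\bibitem[BFS]{BFS} T.~Banica, U.~Franz and A.~Skalski, Idempotent states and the inner linearity property, \emph{Bull. Pol. Acad. Sci. Math.} \textbf{60} (2012), 123--132.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras}, Chapter I, Springer, 1989.

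\bibitem[BCF]{BCF} M.~Brannan, A.~Chirvasitu and A.~Freslon, Topological generation and matrix models for quantum reflection groups, \emph{Adv. Math.} \textbf{363} (2020), 106982.

\bibitem[Cha]{Cha} V.~Chari, Integrable representations of affine Lie-algebras, \emph{Invent. Math.} \textbf{85} (1986), 317--335.

\bibitem[Chi]{Chi} A.~Chirvasitu, Hopf algebras with enough quotients, arXiv:1904.13190.

\bibitem[EL]{EL} R.~Exel and T.~A.~Loring, Finite-dimensional representations of free product $\mathrm{C}^*$-algebras, \emph{Internat. J. Math.} \textbf{3} (1992), 469--476.

\bibitem[NT]{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[NZ]{NZ} W.~D.~Nichols and M.~B.~Zoeller, A Hopf algebra freeness theorem, \emph{Amer. J. Math.} \textbf{111} (1989), 381--385.

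\bibitem[Nis]{Nis} V.~L.~Nisnevich, \"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind, \emph{Mat. Sbornik} \textbf{8} (1940), 395--403.

\bibitem[Sha]{Sha} P.~B.~Shalen, Linear representations of certain amalgamated products, \emph{J. Pure Appl. Algebra} \textbf{15} (1979), 187--197.

\bibitem[SS]{SS} A.~Skalski and P.~M.~So{\l}tan, Quantum families of invertible maps and related problems, \emph{Canad. J. Math.} \textbf{68} (2016), 698--720.

\bibitem[Wan]{Wan} S.~Wang, Free products of compact quantum groups, \emph{Comm. Math. Phys.} \textbf{167} (1995), 671--692.

\bibitem[Weh]{Weh} B.~A.~F.~Wehrfritz, Generalized free products of linear groups, \emph{Proc. London Math. Soc. (3)} \textbf{27} (1973), 402--424.

\end{thebibliography}

\end{document}
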